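\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Gr{{\rm Gr}_r(\C^n)}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dfn{\textbf}

\begin{document}
\pagestyle{plain}

\title{The facets of the Littlewood-Richardson cone,\\
by least squares and lowest terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson, Tao and Woodward showed that the regular facets of the cone of
  spectra of Hermitian matrices with zero sum correspond to the Grassmannian
  Schubert problems with intersection number one. We give a short proof of
  this theorem, for any number of matrices, and reprove along the way the
  results of Klyachko and Belkale that it completes.

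  That each regular facet comes from such a problem is read off from a sum
  of least norm. That each such problem gives a facet follows from writing a
  few explicit rational functions of its solution in lowest terms. We use no
  honeycombs, puzzles, representation theory or geometric invariant theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, and statement of results}

Fix $n\geq 2$ and $m\geq 3$. We study the set $\Gamma$ of $m$-tuples
$\lambda=(\lambda^1,\ldots,\lambda^m)\in(\R^n)^m$ for which there are
$n\times n$ Hermitian matrices $H^1,\ldots,H^m$ such that
\begin{enumerate}
\item $H^j$ has eigenvalues $\lambda^j_1\geq\ldots\geq\lambda^j_n$, and
\item $H^1+\ldots+H^m=0$.
\end{enumerate}
For $m=3$ this is the Horn, or Littlewood-Richardson, cone, called
${\tt BDRY}(n)$ in \cite{KTW}. It lies in the hyperplane $E\subset(\R^n)^m$
where the sum of all coordinates is zero, and satisfies the
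\dfn{chamber inequalities} $\lambda^j_a\geq\lambda^j_{a+1}$. A point is
\dfn{regular} if these are all strict, and a facet is \dfn{regular} if it
contains a regular point. Our purpose is to find all the facets of $\Gamma$
by as direct a route as possible.

\subsection{Prior work.}
The problem goes back to Weyl and to Horn \cite{H}; its history is told in
\cite{F1}. Schubert calculus supplies necessary inequalities, found by
Johnson (see \cite{F1}) and in \cite{HR,T,Kly}. Klyachko \cite{Kly} showed
that they suffice, and Belkale \cite{Be1} that those with intersection number
one already do. Both arguments rest on stability; see \cite{BVW} for an
exposition.

Knutson, Tao and Woodward \cite{KTW} proved that Belkale's list is minimal.
They work with honeycombs and puzzles, and return to matrices through
\cite{KT} and geometric invariant theory (a direct passage between honeycombs
and matrices has since been given in \cite{MPW}). Minimality can also be
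deduced from Fulton's conjecture \cite{DW,Be2}, which was proved in
\cite{KTW} and again in \cite{Be3}.

The shortest earlier proof we know of, and the closest to ours, is Ressayre's
\cite{R}, presented also in \cite[\S 7]{Ku}. It applies to all reductive
groups. The cone is first identified with a cone of line bundles having
invariant sections. Sections for a Levi subgroup are then lifted to a
parabolic fiber product, carried by a birational map to an open set in a
product of flag varieties, and extended across the boundary divisors. This
compares a face with the cone of the Levi subgroup. Belkale \cite{Be4} later
made the divisors explicit.

Two ideas in section \ref{sec:lowest} are Ressayre's: that uniqueness of the
solution lets one transport invariants birationally, and that an invariant
which is nonzero at a direct sum gives a point of the face. Our simplification
is to transport only some explicit ratios of determinants, poles and all, and
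then cancel common factors. There are then no line bundles to lift, no
boundary divisors to study, and no smaller cones to know.

The function minimized in section \ref{sec:least} is the one studied by Kirwan
and Ness \cite{Ki,N}. Second-order analysis of facets appears in \cite{H,VW},
and Paradan \cite{P} derives inequalities from the Kirwan-Ness stratification.
Here a single minimizer yields the theorems of Klyachko and Belkale at once,
without stability and without knowing that $\Gamma$ is convex.

\subsection{Schubert problems.}
Let $G=GL_n(\C)$. For $x\in G$ with columns $x_1,\ldots,x_n$, let $F_b(x)$ be
the span of $x_1,\ldots,x_b$. An $r$-element subset $J\subset\{1,\ldots,n\}$
defines the \dfn{Schubert variety}
$$ X_J(x)=\big\{V\in\Gr \;:\; \dim (V\cap F_b(x))\geq |J\cap[1,b]|
   \hbox{ for all $b$}\big\}. $$
Its \dfn{cell} is the open subset where all these inequalities are equalities.
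Its codimension is the number of \dfn{inversions} of $J$, meaning pairs $a<b$
with $a\in J$, $b\notin J$. Write $\sigma_J$ for its cohomology class.

A \dfn{Schubert problem} is a tuple $I=(I^1,\ldots,I^m)$ of such subsets, all
of one size $r$ with $0<r<n$. Call it \dfn{solvable} if
$\sigma_{I^1}\cdots\sigma_{I^m}\neq 0$, and \dfn{rigid} if this product is the
class of a point, i.e.\ the intersection number is one. Put
$$ \ell_I(\lambda)=\sum_{j=1}^m\,\sum_{a\in I^j}\lambda^j_a. $$

\begin{Theorem}\label{thm:main}
  \begin{enumerate}
  \item If $I$ is solvable, then $\ell_I\leq 0$ on $\Gamma$. If $I$ is
    solvable but not rigid, then $\ell_I<0$ at every regular point of $\Gamma$.
  \item $\Gamma$ is the polyhedral cone in $E$ defined by the chamber
    inequalities and the inequalities $\ell_I\leq 0$ for rigid $I$.
  \item $\Gamma$ has dimension $mn-1$. Each chamber inequality defines a
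    facet, unless $(m,n)=(3,2)$.
  \item The map $I\mapsto\Gamma\cap\{\ell_I=0\}$ is a bijection from the rigid
    problems to the regular facets. In particular, no inequality
    $\ell_I\leq 0$ can be dropped from (2).
  \end{enumerate}
\end{Theorem}

This is the description of the cone obtained in \cite[\S 3.3, \S 6, \S 7]{KTW},
where part (4) is the main new result. We do not revisit the results of
\cite{KTW} about puzzles themselves, nor Fulton's conjecture.

A \dfn{solution} of $I$ at $x=(x^1,\ldots,x^m)\in G^m$ is a point of
$\bigcap_j X_{I^j}(x^j)$. A solution is \dfn{transverse} if it lies in all $m$
cells and they meet transversely there. ``For general $x$'' means for all $x$
in a dense Zariski-open set. Besides the elementary algebra and dimension
theory of polynomials, we use three standard facts.
\begin{itemize}
\item[(A)] A solvable problem has a solution at every $x$
  \cite[\S 9.4, Appendix B]{F2}.
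\item[(B)] If at some $x$ there is exactly one solution and it is transverse,
  then $I$ is rigid. Conversely, if $I$ is rigid, this happens for general $x$
  \cite[Appendix B]{F2}, \cite{Kle}.
\item[(C)] A dominant morphism of irreducible complex varieties whose general
  fiber is one point is birational \cite[Proposition 7.16]{Har}.
\end{itemize}

\subsection{Organization of this paper.}
Section \ref{sec:ineq} proves part (1) of theorem \ref{thm:main} and fixes
coordinates on the cells. Section \ref{sec:least} proves parts (2) and (3).
Section \ref{sec:lowest} proves part (4). A reader who accepts (2) and (3) can
go to that section directly from subsection \ref{ss:cells}.

\section{Schubert problems give inequalities on $\Gamma$}\label{sec:ineq}

\subsection{Induced bases.}\label{ss:cells}
By row reduction, a plane $V$ in the cell of $X_J(x)$ has a unique basis
\begin{equation}\label{eq:echelon}
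  v_a=x_a+\sum_{b<a,\ b\notin J} z_{ab}\,x_b \qquad (a\in J),
\end{equation}
and the $z_{ab}$ are free coordinates on the cell. The images $q_b$ of the
columns $x_b$ with $b\notin J$ form a basis of $\C^n/V$. Call $(v_a)$ and
$(q_b)$ the \dfn{induced bases}. Differentiating \eqref{eq:echelon} shows that
the tangent space to the cell at $V$, inside $\Hom(V,\C^n/V)$, is spanned by
the matrix units $v_a\mapsto q_b$ with $b<a$. So it depends only on the
induced bases. When $V$ lies in all the cells of a problem $I$, we write
$v^j$, $q^j$ for the induced bases and $T^j$ for the tangent spaces.

Say that $x\in G^m$ is \dfn{split} (for $I$) by a decomposition
$\C^n=V\oplus W$ if, for every $j$, the columns $x^j_a$ with $a\in I^j$ lie in
$V$ and the other columns lie in $W$. Then $V$ lies in all the cells.
Identifying $\C^n/V$ with $W$, the induced bases are the columns themselves,
and by \eqref{eq:echelon} the $j$th cell consists of the graphs of the maps in
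$T^j\subset\Hom(V,W)$.

\subsection{The inequalities.}
Write $P_V$ for the orthogonal projection onto $V$. The next lemma is due to
Hersch and Zwahlen (see \cite{F1}).

\begin{Lemma}\label{lem:trace}
  Let $H=\sum_a\alpha_a u_au_a^*$, with $u$ unitary and
  $\alpha_1\geq\ldots\geq\alpha_n$. Every $V\in X_J(u)$ satisfies
  $\tr(P_VH)\geq\sum_{a\in J}\alpha_a$. If the $\alpha_a$ are distinct,
  equality forces $V$ to be the span of the $u_a$ with $a\in J$.
\end{Lemma}

\begin{proof}
  With $F_b=F_b(u)$, we have
  $H=\alpha_n+\sum_{b<n}(\alpha_b-\alpha_{b+1})P_{F_b}$ and
  $$ \tr(P_VP_{F_b})\geq\dim(V\cap F_b)\geq|J\cap[1,b]|. $$
  Summation by parts gives the inequality. If the $\alpha_a$ are distinct and
  equality holds, then $\sum_{a\leq b}\|P_Vu_a\|^2=|J\cap[1,b]|$ for every
  $b$, so $u_a\in V$ for $a\in J$.
\end{proof}

Thus if $H^j=\sum_a\lambda^j_a u^j_a(u^j_a)^*$, with $u^j$ unitary and
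$\lambda^j$ weakly decreasing, then
\begin{equation}\label{eq:trace}
  \ell_I(\lambda)\leq\tr\Big(P_V\sum_j H^j\Big)
  \qquad\hbox{for every solution $V$ of $I$ at $u$.}
\end{equation}

\begin{Theorem}\label{thm:valid}
  Let $I$ be solvable and $\lambda\in\Gamma$. Then $\ell_I(\lambda)\leq 0$.
  If equality holds and $\lambda$ is regular, then $I$ is rigid.
\end{Theorem}

\begin{proof}
  Choose the $H^j$ with zero sum. The inequality follows from (A) and
  \eqref{eq:trace}. If equality holds and $\lambda$ is regular, then by lemma
  \ref{lem:trace} any solution $V$ at $u$ is spanned by the $u^j_a$ with
  $a\in I^j$, for each $j$. So the solution is unique, and $u$ is split by
  $V\oplus V^\perp$. The graph of any map in $\bigcap_jT^j$ is a solution, so
  $\bigcap_jT^j=0$. Since $I$ is solvable, the codimensions of the $T^j$ add
  up to at most $r(n-r)$. Hence $V$ is transverse, and (B) applies.
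\end{proof}

\section{Regular facets come from rigid problems, via least squares}
\label{sec:least}

\subsection{The sum of least norm.}
When a zero sum is impossible, we make the sum as small as we can and look at
its top eigenspace.

\begin{Theorem}\label{thm:suff}
  If $\lambda\in E$ satisfies the chamber inequalities and
  $\lambda\notin\Gamma$, then $\ell_I(\lambda)>0$ for some rigid $I$.
\end{Theorem}

\begin{proof}
  By compactness, choose Hermitian $H^j$ with spectra $\lambda^j$ so that
  $S=\sum_jH^j$ minimizes $\tr S^2$. Then $S\neq 0$ and $\tr S=0$, so the
  largest eigenvalue $s$ of $S$ is positive, and its eigenspace $V$ has
  dimension $r$ with $0<r<n$. Conjugating each $H^j$ by $e^{tA^j}$, with $A^j$
  skew-Hermitian and $t$ real, changes $S$ to
  \begin{equation}\label{eq:vary}
    S(t)=S+t\sum_j[A^j,H^j]+\frac{t^2}{2}\sum_j\big[A^j,[A^j,H^j]\big]+O(t^3).
  \end{equation}

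  1. \emph{The problem $I$.} To first order, minimality says that
  $\tr(S[A,H^j])=\tr(A[H^j,S])$ vanishes for all skew-Hermitian $A$. Taking
  $A=[H^j,S]$ shows that $H^j$ commutes with $S$. Choose an orthonormal basis
  $u^j$ of common eigenvectors of $H^j$ and $S$, in decreasing order of
  $H^j$-eigenvalue, breaking ties by putting the vectors in $V$ last. Let
  $I^j=\{a: u^j_a\in V\}$. Then $u$ is split by $V\oplus V^\perp$, and
  $$ \ell_I(\lambda)=\tr(P_VS)=rs>0. $$
  The tie-breaking ensures that $\lambda^j_a>\lambda^j_b$ for each inversion
  $(a,b)$ of $I^j$.

  2. \emph{$V$ is the only solution at $u$.} By \eqref{eq:trace}, any solution
  $V'$ has $\tr(P_{V'}(s-S))\leq 0$. As $s-S$ is positive semidefinite with
  kernel $V$, this forces $V'=V$.

  3. \emph{$V$ is transverse.} The orthogonal complement $N^j$ of $T^j$ in
  $\Hom(V,V^\perp)$ is spanned by the $u^j_b(u^j_a)^*$ with $(a,b)$ an
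  inversion of $I^j$. We must show that the sum of the $N^j$ is direct.
  Suppose $Y^j\in N^j$ and $\sum_jY^j=0$. For each $j$, dropping the
  superscript and summing over inversions, write $Y=\sum y_{ab}\,u_bu_a^*$
  and set
  $$ A=\sum\frac{y_{ab}\,u_bu_a^*-\overline{y_{ab}}\,u_au_b^*}
     {\lambda_a-\lambda_b}. $$
  Then $[A,H]=Y+Y^*$, so the linear term in \eqref{eq:vary} vanishes. The
  $t^2$ coefficient of $\tr S(t)^2$ is therefore the sum over $j$ of
  $$ \tr\big(S[A,Y+Y^*]\big)=\tr\big([S,A](Y+Y^*)\big)
     =-2\sum\frac{s-s_b}{\lambda_a-\lambda_b}\,|y_{ab}|^2, $$
  where $s_b<s$ is the eigenvalue of $S$ on $u_b$. By minimality this
  coefficient is nonnegative, so all the $Y^j$ vanish.

  By (B), $I$ is rigid.
\end{proof}

Theorems \ref{thm:valid} and \ref{thm:suff} prove parts (1) and (2) of theorem
\ref{thm:main}. In particular $\Gamma$ is a convex polyhedral cone, and each
of its regular facets has the form $\Gamma\cap\{\ell_I=0\}$ with $I$ rigid.

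\subsection{The chamber inequalities.}
Part (3) needs only diagonal matrices.

\begin{Proposition}\label{prop:chamber}
  The cone $\Gamma$ spans $E$. If $(m,n)\neq(3,2)$, each chamber inequality
  defines a facet.
\end{Proposition}

\begin{proof}
  By symmetry it suffices to treat the face
  $\Gamma\cap\{\lambda^1_b=\lambda^1_{b+1}\}$. Let $\phi$ be a linear
  functional on $E$ vanishing on it. The face contains every tuple of constant
  vectors in $E$, so $\phi(\lambda)=\sum_j\phi_j(\lambda^j)$ with each
  $\phi_j$ vanishing on constants. For $p\in\Z/n$, represented by $0\leq p<n$,
  write $\phi_j(p)$ for the value of $\phi_j$ on the vector of $p$ ones
  followed by $n-p$ zeroes. These values determine $\phi_j$, and $\phi_j(0)=0$.

  If $\sum_jp_j=0$ in $\Z/n$, then arcs of lengths $p_j$ laid end to end
  around $\Z/n$ cover all points equally often. So there are diagonal
  projections of ranks $p_j$ whose sum is a scalar, which we may subtract from
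  one of them. Hence $\sum_j\phi_j(p_j)=0$ whenever $\sum_jp_j=0$ and
  $p_1\neq b$.

  Apply this with only $p_1,p_k,p_l$ allowed to be nonzero, where $k,l\geq 2$
  are distinct. The case $p_1=0$ gives $\phi_l(-q)=-\phi_k(q)$, and then
  $$ \phi_1(p)=\phi_k(p+q)-\phi_k(q)\qquad\hbox{for all $q$ and all $p\neq b$.} $$
  Summing over $q$ gives $\phi_1(p)=0$, so $\phi_k$ has period $p$. If
  $n\geq 3$, one of $p=\pm 1$ differs from $b$, so $\phi_k=0$. If $n=2$ and
  $m\geq 4$, the relations $\phi_l(1)=-\phi_k(1)$ among three or more indices
  also give $\phi_k=0$. Thus $\phi$ is a multiple of
  $\lambda^1_b-\lambda^1_{b+1}$, and the face spans a hyperplane in $E$.

  If $\phi$ vanishes on all of $\Gamma$, the restriction $p\neq b$ disappears,
  and we get $\phi=0$ for all $m$ and $n$.
\end{proof}

The exception is real. For $(m,n)=(3,2)$, the functional
$\lambda^1_2-\lambda^1_1$ on $E$ is the sum of the $\ell_I$ for the rigid
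problems $(\{2\},\{1\},\{2\})$ and $(\{2\},\{2\},\{1\})$.

\section{Rigid problems give facets, via lowest terms}\label{sec:lowest}

Fix a Schubert problem $I$ and put $\Phi=\Gamma\cap\{\ell_I=0\}$. We need to
produce many points of $\Phi$. They will be the weights of certain numerators
and denominators.

Call a nonzero rational function $f$ on $G^m$ an \dfn{invariant of weight}
$\lambda\in(\Z^n)^m$ if
$$ f(gx^1\beta^1,\ldots,gx^m\beta^m)
   =f(x)\prod_{j,a}(\beta^j_{aa})^{\lambda^j_a} $$
for all $g\in G$ and all upper triangular $\beta^j\in G$.

\subsection{Invariants give points of the face.}
The first assertion of the next lemma is the easy half of the Kempf-Ness
correspondence (compare Mumford's appendix to \cite{N}). We prove it directly.

\begin{Lemma}\label{lem:weight}
  Let $f$ be an invariant of weight $\lambda$ with no poles on $G^m$. Then
  $\lambda\in\Gamma$. If $f$ is nonzero at some split point, then
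  $\lambda\in\Phi$.
\end{Lemma}

\begin{proof}
  Let $u$ maximize $|f|$ on $U(n)^m$. By Gram-Schmidt, each $x^j$ is a unitary
  matrix times an upper triangular one whose $a$th diagonal entry is the
  distance $d_a(x^j)$ from $x^j_a$ to $F_{a-1}(x^j)$. Hence $f(u)\neq 0$, and
  \begin{equation}\label{eq:bound}
    |f(x)|\leq|f(u)|\prod_{j,a}d_a(x^j)^{\lambda^j_a}
    \qquad\hbox{for all $x\in G^m$.}
  \end{equation}

  First let $x$ be obtained from $u$ by replacing one column $u^j_a$ with
  $u^j_a+zu^j_{a+1}$. Then $f(x)$ is a nonzero polynomial in $z\in\C$, and the
  product in \eqref{eq:bound} is
  $(1+|z|^2)^{(\lambda^j_a-\lambda^j_{a+1})/2}$. Letting $z\to\infty$ gives
  $\lambda^j_a\geq\lambda^j_{a+1}$.

  Next let $x^j=(1+tK)u^j$ for all $j$, with $K$ Hermitian and $t$ real and
  small. Then $f(x)=f(u)$, and $d_a(x^j)=1+t\,(u^j_a)^*Ku^j_a+O(t^2)$. With
  $H^j=\sum_a\lambda^j_au^j_a(u^j_a)^*$, inequality \eqref{eq:bound} becomes
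  $$ 1\leq 1+t\,\tr\Big(K\sum_jH^j\Big)+O(t^2). $$
  This holds for both signs of $t$ and all $K$, so $\sum_jH^j=0$ and
  $\lambda\in\Gamma$.

  Finally, let $y$ be split by $V\oplus W$, and let $g$ act by $2$ on $V$ and
  by $1$ on $W$. Then $g$ doubles the columns $y^j_a$ with $a\in I^j$ and
  fixes the rest, so $f(y)=f(gy)=2^{\ell_I(\lambda)}f(y)$. If $f(y)\neq 0$,
  then $\ell_I(\lambda)=0$.
\end{proof}

\begin{Lemma}\label{lem:lowest}
  Let $h$ be an invariant that agrees, at the general points near some split
  point $y$, with a nowhere vanishing holomorphic function. Then the weight of
  $h$ is a difference of two points of $\Phi$.
\end{Lemma}

\begin{proof}
  Write $h=f_1/f_2$, where $f_1,f_2$ are coprime polynomials in the matrix
  entries. By hypothesis they have the same zeros near $y$. The zeros of one
  polynomial have codimension one at each of their points, while the common
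  zeros of coprime polynomials have codimension at least two. So neither $f_1$
  nor $f_2$ vanishes at $y$.

  An expression in lowest terms is unique up to scale. Hence each
  $(g,\beta^1,\ldots,\beta^m)$ multiplies $f_i$ by a scalar. This scalar is an
  algebraic character, so it is $(\det g)^d$ times a Laurent monomial in the
  $\beta^j_{aa}$. The exponent $d$ is the same for $f_1$ and $f_2$, because
  $g$ fixes $h$. Thus the two functions $f_i/(\det x^1)^d$ are invariants with
  no poles on $G^m$, they are nonzero at $y$, and their quotient is $h$. Apply
  lemma \ref{lem:weight}.
\end{proof}

\subsection{A unique solution gives enough invariants.}
Let $\varepsilon^j_a$ be the standard basis of $(\R^n)^m$.

\begin{Theorem}\label{thm:facet}
  If $I$ is rigid, then $\Phi$ spans the hyperplane $\{\ell_I=0\}$ of $E$.
\end{Theorem}

\begin{proof}
  1. \emph{The invariants.} For general $x$ there is a unique solution $V(x)$,
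  by (B). Applying (C) to the component of the variety of pairs $(x,V(x))$
  that dominates $G^m$, we see that $V(x)$ depends rationally on $x$. So do
  the induced bases. Left multiplication by $g$ moves $V(x)$ and these bases
  by $g$. Right multiplication of $x^j$ by $\beta^j$ fixes $V(x)$. It
  multiplies $v^j_a$ (or $q^j_a$, if $a\notin I^j$) by $\beta^j_{aa}$ and adds
  a combination of earlier vectors of the same basis.

  Choose distinct indices $j,k,l$ and an element $a\in I^j$, and let
  $i=\min I^k$. List the vectors of $v^j$ up to and including $v^j_a$, and then
  as many initial vectors of $v^l$ as are needed to make $r$ vectors. Define
  $$ h(x)=\hbox{the coefficient of $v^j_a$ when $v^k_i$ is expanded in this
    list.} $$
  By Cramer's rule $h$ is a ratio of two $r\times r$ determinants. Step 2 will
  show that neither is identically zero. The transformation rules above then
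  show that $h$ is an invariant of weight $\varepsilon^k_i-\varepsilon^j_a$.
  Make the same construction in $\C^n/V(x)$, with the bases $q^j,q^k,q^l$ and
  the complements of $I^j,I^k,I^l$. Altogether we have finitely many
  functions $h$.

  2. \emph{A split point.} Fix $\C^n=V\oplus W$ with $\dim V=r$. To give a
  point $y$ split by $V\oplus W$ is to give its induced bases, which are $m$
  arbitrary bases of $V$ and $m$ arbitrary bases of $W$. These choices form an
  irreducible variety. On it, each of the determinants in step 1 is nonzero on
  a nonempty Zariski-open set. The condition $\bigcap_jT^j=0$ is also
  Zariski-open, and it can be met: take a general $x$, where the solution is
  transverse by (B), and copy its induced bases through any isomorphisms
  $V(x)\cong V$ and $\C^n/V(x)\cong W$. Choose $y$ satisfying all these
  conditions.

  The codimensions of the cells add up to $r(n-r)$, so $V$ is a transverse
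  solution at $y$. By the implicit function theorem it extends to a solution,
  lying in the cells, that depends holomorphically on $x$ near $y$. For general
  $x$ this solution must be $V(x)$, by uniqueness. Its induced bases vary
  holomorphically, so the determinants remain nonzero near $y$. Thus every $h$
  is well defined and satisfies the hypothesis of lemma \ref{lem:lowest}.

  3. \emph{The span.} By that lemma, the span of $\Phi$ contains
  $\varepsilon^k_{\min I^k}-\varepsilon^j_a$ for all $j\neq k$ and $a\in I^j$.
  These differences connect all the positions $(j,a)$ with $a\in I^j$. So they
  span the vectors that are supported on those positions and have sum zero.
  The same holds for the positions with $a\notin I^j$. The sum of these two
  spaces is $E\cap\{\ell_I=0\}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  Only part (4) remains. Since $\Gamma$ spans $E$, theorems \ref{thm:valid}
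  and \ref{thm:facet} show that every rigid $I$ gives a facet. A facet
  determines the coefficient vector in $(\R^n)^m$ of its inequality, up to
  multiplying by a positive number and adding a constant vector. The
  coefficients of $\ell_I$ take two values, the larger exactly on $I$, while
  those of a chamber inequality take three. So distinct rigid problems give
  distinct facets, and none of these facets lies in a chamber wall. Being
  convex, each of them contains a regular point. Finally, by part (2), every
  regular facet arises in this way.
\end{proof}

\subsection{The smallest example.}
Take $n=2$, $m=3$ and $I=(\{1\},\{2\},\{2\})$, so that
$\ell_I=\lambda^1_1+\lambda^2_2+\lambda^3_2$. The solution $V(x)$ is the line
through $v^1_1=x^1_1$, and $v^2_2=h\,v^1_1$ with
$$ h=\frac{\det x^2}{\det(x^2_1,x^1_1)}. $$
The weight $\varepsilon^2_2-\varepsilon^1_1$ of $h$ violates the chamber
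inequalities. But after division by $\det x^1$, the numerator and denominator
have weights
$$ \big((-1,-1),(1,1),(0,0)\big)\qquad\hbox{and}\qquad
   \big((0,-1),(1,0),(0,0)\big), $$
and both lie on $\Phi$. In larger examples we never need to know what the
numerator and denominator are. When the intersection number exceeds one,
$V(x)$ is multivalued and the construction breaks down, as theorem
\ref{thm:valid} says it must.

\end{document}
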